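\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\begin{document}

\title{Groupoid Quantales: a proof by cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Palmigiano--Re correspondence between
spatial SGF-quantales and groupoids equipped with a selection base. To each
prime below the unit of the quantale we attach a monoid of partial units, and
we show that the arrows of the groupoid are the cosets of these monoids. The
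groupoid laws then follow much as they do for the quotient of a group by a
normal subgroup. The proof also shows that one of the five axioms of spatial
SGF-quantales follows from the other four.

\vspace{2pt}\noindent\textsl{Keywords}: involutive quantale, non \'etale
groupoid, selection base, closed inverse submonoid.

\vspace{2pt}\noindent\textsl{2020 Mathematics Subject Classification}:
06F07, 06D22, 18B40, 20M18, 22A22.
\end{abstract}

\section{Introduction}

Two local bisections of a non \'etale groupoid may share an arrow without
agreeing near it. This already happens for the orbit relation of a rotation of
the plane, at the fixed point. The arrows of such a groupoid are therefore not
germs of bisections, and the correspondence of Resende \cite{Re07} between
\'etale groupoids and inverse quantal frames does not apply. Protin and Resende
\cite{PrRe} extended that correspondence by giving up the unit of the quantale.
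Palmigiano and Re \cite{PaRe} kept the unit and gave up distributivity of the
lattice. They proved that \emph{spatial SGF-quantales} correspond bijectively,
up to isomorphism, to pairs $(\g,\s)$, where $\g$ is a groupoid with a sober
space of units and $\s$ is a family of bisections called a \emph{selection
base}. In this paper we give a simpler proof of their theorem, with the same
hypotheses and the same two constructions.

Most of the work in \cite{PaRe} goes into the \emph{incidence relation}
$f\sim_p g$, which expresses that two partial units take the same value at a
prime $p$. Its symmetry, its transitivity, and its compatibility with ranges,
products and inverses each require a separate computation in the quantale. We
consider instead only incidence with the unit $e$, that is, the set
\[
H_p=\{f\mid h\leq p\vee f\text{ for some }h\leq e\text{ with }h\nleq p\}.
\]
One inequality shows that $H_p$ is closed under products, and another shows
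that conjugation maps these monoids into one another. Moreover $f\sim_p g$ iff
$gf^\ast\in H_p$. After this, the groupoid laws involve no further joins. The
two spatiality axioms then say precisely that sending a partial unit to its set
of cosets extends to an embedding of the quantale by the canonical map of
\cite{PaRe}.

The relation $gf^\ast\in H$, for an upward closed inverse subsemigroup $H$,
comes from Schein's theory of cosets \cite{Sch}; see \cite{LMS} for a modern
account. In the \'etale setting the relevant cosets are filters, and groupoids
are built from them in \cite{LMS,LaLe}. The action on primes that we use is also
standard (cf.\ \cite[Section 3.1]{Wr}). Our contribution is to identify the
monoids $H_p$, which need not be filters, and so to make the coset method work
in the non \'etale setting. The theory of \cite{PaRe} is continued in
\cite{PaRe13,HOPR}, and the axioms for the \'etale case are simplified in
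\cite{Re18}, but we know of no earlier alternative proof of the correspondence.
The definitions of selection base, SGF-quantale, incidence and spatiality are
those of \cite{PaRe}. So are the routine arguments for Lemma~\ref{lem:frame},
for Propositions~\ref{prop:units} and~\ref{prop:sound}, and for axioms SB3 and
SB4. We include them, so that no result of \cite{PaRe} is assumed.

Sections 2 and 3 fix the terminology on quantales, groupoids and selection
bases. Section 4 introduces the monoids $H_p$ and builds the groupoid. Section 5
restates spatiality in terms of the canonical map, and Section 6 proves the
correspondence (Theorem~\ref{thm:main}). The last two sections are not needed
for the proof: Section 7 compares it with earlier ones and removes an axiom, and
Section 8 gives two examples.

\section{Preliminaries}

\subsection{Quantales and partial units}

A \emph{unital involutive quantale} is a complete lattice $\Q$ with a monoid
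structure $(\cdot,e)$ and an operation $\ast$, such that $a^{\ast\ast}=a$,
$(ab)^\ast=b^\ast a^\ast$, and both operations preserve arbitrary joins in each
variable. Its top element is $1$, and $\Q_e=\{h\in\Q\mid h\leq e\}$. A
\emph{partial unit} is an element $f$ with $ff^\ast\leq e$ and
$f^\ast f\leq e$. We often use the fact that deleting a factor belonging to
$\Q_e$ can only enlarge a product. For instance, it shows that the set $\ii(\Q)$
of partial units is closed under products. This set also contains $\Q_e$ and is
closed under involution.

In the rest of this subsection we assume that $f=ff^\ast f$ for all
$f\in\ii(\Q)$.

\begin{lemma}\label{lem:frame}
For $h,k\in\Q_e$ we have $h^\ast=h$ and $hk=h\wedge k$. Hence $\Q_e$ is a frame.
\end{lemma}
\begin{proof}
We have $h=hh^\ast h\leq h^\ast$, and applying $\ast$ gives $h^\ast=h$. So
$h=h^3\leq h^2\leq h$, and $hk\leq h\wedge k=(h\wedge k)^2\leq hk$.
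\end{proof}

An element $p\neq e$ of $\Q_e$ is \emph{prime} if, for $h,k\in\Q_e$, $hk\leq p$
implies $h\leq p$ or $k\leq p$. Let $\p_e$ be the set of primes. We use two
textbook facts \cite[II.1]{Jo82}, in which sober spaces are $T_0$ as usual.
First, as for any frame, the sets
\[
U_h=\{p\in\p_e\mid h\nleq p\}\qquad(h\in\Q_e)
\]
are the open sets of a sober topology on the primes. Second, for a sober space
$X$, the map $p\mapsto X\setminus\overline{\{p\}}$ is a homeomorphism onto the
space of primes of the frame of open sets of $X$.

\subsubsection{The action on primes}

Let $\D=\{(p,f)\in\p_e\times\ii(\Q)\mid ff^\ast\nleq p\}$. For $(p,f)\in\D$ put
$f[p]=\bigvee\{k\in\Q_e\mid fkf^\ast\leq p\}$. Since products preserve joins,
\begin{equation}\label{eq:act}
k\leq f[p]\iff fkf^\ast\leq p\qquad(k\in\Q_e).
\end{equation}
In particular $e[p]=p$.

\begin{lemma}\label{lem:act}
Let $p\in\p_e$ and $f,g\in\ii(\Q)$.
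\begin{enumerate}
\item If $(p,f)\in\D$, then $f[p]$ is prime.
\item $(p,fg)\in\D$ iff $(p,f)\in\D$ and $(f[p],g)\in\D$. In that case
$(fg)[p]=g[f[p]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The map $k\mapsto fkf^\ast$ on $\Q_e$ sends $e$ to $ff^\ast\nleq p$. It
preserves products, because
$fkf^\ast fk'f^\ast=ff^\ast fkk'f^\ast=fkk'f^\ast$. Now use \eqref{eq:act} and
the primeness of $p$.

2. Since $fgg^\ast f^\ast\leq ff^\ast$, both conditions imply $(p,f)\in\D$. The
two claims are then \eqref{eq:act} applied to $gg^\ast$ and to $gkg^\ast$.
\end{proof}

In \cite{PaRe}, $f[p]$ is defined as the unique prime $q$ with
$f^\ast f\nleq q$ and $pf=fq$. This is the same prime. Indeed, for our $q=f[p]$,
\eqref{eq:act} gives $f^\ast f\nleq q$, $fqf^\ast\leq p$ and $f^\ast pf\leq q$,
so $fq=fqf^\ast f\leq pf=ff^\ast pf\leq fq$. Any other such prime $q'$ satisfies
$f^\ast fq'=f^\ast fq$, whence $q'=q$ by primeness.

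\subsection{Groupoids}

By a \emph{groupoid} $\g$ we mean a small category in which every arrow is
invertible, together with a sober topology on its set $G_0$ of objects. The set
$G_1$ of arrows carries no topology. We write $d,r:G_1\to G_0$ for domain and
range and $u:G_0\to G_1$ for the identities; the product $xy$ is defined when
$r(x)=d(y)$. Isomorphisms of groupoids are required to be homeomorphisms on
objects. The power set $\p(G_1)$ is a unital involutive quantale, with unit
$E=u[G_0]$ and
\[
AB=\{xy\mid x\in A,\ y\in B,\ r(x)=d(y)\},\qquad A^\ast=\{x^{-1}\mid x\in A\}.
\]

\section{Selection bases and their quantales}

Suppose that $d$ is injective on $F\subseteq G_1$, and for $p\in d[F]$ let
$F(p)$ be the arrow of $F$ with domain $p$. We call $F$ a \emph{bisection image}
if $d[F]$ and $r[F]$ are open and $p\mapsto r(F(p))$ is a homeomorphism between
them. Then $r$ is also injective on $F$, so
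\begin{equation}\label{eq:bis}
FF^\ast=u[d[F]],\qquad F^\ast F=u[r[F]],\qquad FF^\ast F=F.
\end{equation}

\begin{definition}
A \emph{selection base} for $\g$ is a set $\s$ of bisection images such that:
\begin{itemize}
\item[SB1.] $\s$ contains $E$ and is closed under products and involution;
\item[SB2.] $u[U]\in\s$ whenever $U\subseteq G_0$ is open;
\item[SB3.] $\bigcup_iF_i\in\s$ whenever the $F_i\in\s$ satisfy
$F_iF_j^\ast\subseteq E$ and $F_i^\ast F_j\subseteq E$ for all $i,j$;
\item[SB4.] for $F,F'\in\s$, the set $\{p\mid F(p)=F'(p)\}$ is a union of
locally closed sets, that is, of sets $U\cap C$ with $U$ open and $C$ closed;
\item[SB5.] $\bigcup\s=G_1$.
\end{itemize}
The \emph{groupoid quantale} $\Q(\g,\s)$ consists of all unions of members of
$\s$.
\end{definition}

By SB1, $\Q(\g,\s)$ is a unital involutive subquantale of $\p(G_1)$. A groupoid
covered by its bisection images is called an \emph{SP-groupoid}; by SB5, every
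groupoid with a selection base is one.

\begin{prop}\label{prop:units}
If $\Q=\Q(\g,\s)$, then $\ii(\Q)=\s$ and $\Q_e=\{u[U]\mid U\text{ open}\}$.
\end{prop}
\begin{proof}
The members of $\s$ are partial units by \eqref{eq:bis}. If a union of members
of $\s$ is a partial unit, then SB3 applies to them, so the union lies in $\s$.
In particular every $A\in\Q_e$ lies in $\s$, and so $A=u[d[A]]$ with $d[A]$
open. The remaining inclusion is SB2.
\end{proof}

\section{SGF-quantales and their groupoids}

\begin{definition}
A unital involutive quantale $\Q$ is an \emph{SGF-quantale} if:
\begin{itemize}
\item[SGF1.] every element is a join of partial units;
\item[SGF2.] $f=ff^\ast f$ for all $f\in\ii(\Q)$;
\item[SGF3.] $f\leq h1\vee g$ implies $f\leq hf\vee g$, for all
$f,g\in\ii(\Q)$ and $h\in\Q_e$.
\end{itemize}
\end{definition}

\begin{prop}\label{prop:sound}
Every groupoid quantale is an SGF-quantale.
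\end{prop}
\begin{proof}
Use Proposition~\ref{prop:units}. SGF1 holds by construction, SGF2 by
\eqref{eq:bis}, and SGF3 because $F\cap(u[U]\,G_1)=u[U]\,F$.
\end{proof}

\subsection{Incidence as a coset relation}

Fix an SGF-quantale $\Q$.

\begin{definition}\label{def:inc}
Let $p\in\p_e$. Partial units $f,g$ are \emph{incident at $p$}, written
$f\sim_p g$, if
\[
hf\leq pf\vee g\quad\text{for some }h\leq ff^\ast\wedge gg^\ast
\text{ with }h\nleq p.
\]
Note that this forces $(p,f),(p,g)\in\D$. We also put
\[
H_p=\{f\in\ii(\Q)\mid h\leq p\vee f\text{ for some }h\in\Q_e
\text{ with }h\nleq p\},
\]
and call such an $h$ a \emph{witness} for $f\in H_p$.
\end{definition}

\begin{lemma}\label{lem:key}
Let $p\in\p_e$.
\begin{enumerate}
\item $H_p$ is upward closed in $\ii(\Q)$, and closed under involution and
products. An element $k\in\Q_e$ lies in $H_p$ iff $k\nleq p$.
\item If $(p,f)\in\D$, then $fH_{f[p]}f^\ast\subseteq H_p$.
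\item For $f,g\in\ii(\Q)$, we have $f\sim_p g$ iff $gf^\ast\in H_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Since $\ast$ fixes $\Q_e$ pointwise, only closure under products needs an
argument. Let $h$ and $k$ be witnesses for $f\in H_p$ and $g\in H_p$. Then
$hk\nleq p$, and
\begin{equation}\label{eq:prod}
hk\leq hp\vee hg\leq p\vee pg\vee fg\leq p1\vee fg.
\end{equation}
By SGF3, $hk\leq phk\vee fg\leq p\vee fg$.

2. Let $q=f[p]$, and let $k$ be a witness for $g\in H_q$. By \eqref{eq:act},
$fkf^\ast\nleq p$ and
\[
fkf^\ast\leq fqf^\ast\vee fgf^\ast\leq p\vee fgf^\ast.
\]

3. If $h$ is as in the definition of $f\sim_p g$, then
$h=hff^\ast\leq(pf\vee g)f^\ast\leq p\vee gf^\ast$. Conversely, let $h$ be a
witness for $l=gf^\ast\in H_p$. By item 1, $ff^\ast\geq l^\ast l$ and
$gg^\ast\geq ll^\ast$ lie in $H_p$. So $h'=h\wedge ff^\ast\wedge gg^\ast\nleq p$,
and $h'f\leq(p\vee gf^\ast)f\leq pf\vee g$.
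\end{proof}

\subsection{The groupoid of cosets}

On $\D$, let $(p,f)\sim(q,g)$ mean that $p=q$ and $f\sim_p g$.

\begin{prop}\label{prop:groupoid}
The relation $\sim$ is an equivalence relation. Its classes $[p,f]$ are the
arrows of a groupoid $\g(\Q)$ with space of objects $\p_e$, in which
\begin{gather*}
d([p,f])=p,\qquad r([p,f])=f[p],\qquad u(p)=[p,e],\\
[p,f]\,[f[p],g]=[p,fg],\qquad [p,f]^{-1}=[f[p],f^\ast].
\end{gather*}
\end{prop}
\begin{proof}
We use Lemma~\ref{lem:key} throughout; it gives reflexivity and symmetry at
once. For $l\in\ii(\Q)$ we have $(f'f^\ast)(fl)\leq f'l$, and therefore
\begin{equation}\label{eq:rule}
f\sim_p f'\ \text{ and }\ fl\in H_p\quad\Longrightarrow\quad f'l\in H_p.
\end{equation}
The case $l=g^\ast$ is transitivity.

Suppose $f\sim_p f'$ and $g\sim_{f[p]}g'$. Then $g'g^\ast\in H_{f[p]}$, so
$fg'g^\ast f^\ast\in H_p$, and $f'g'g^\ast f^\ast\in H_p$ by \eqref{eq:rule}.
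This says that $fg\sim_p f'g'$. In particular, taking $g=g'=k\in\Q_e$ with
$k\nleq f[p]$, we get $(p,f'k)\in\D$, that is, $k\nleq f'[p]$. Exchanging $f$
and $f'$, we conclude that $f[p]=f'[p]$.

Thus $r$ and the product are well defined. By Lemma~\ref{lem:act} and the monoid
laws of $\ii(\Q)$, we have a category. If $(p,f)\in\D$, then $ff^\ast\sim_p e$,
so $(f[p],f^\ast)\in\D$ and $[p,f][f[p],f^\ast]=u(p)$. Finally, in a category
where every arrow has a right inverse, these inverses are two-sided.
\end{proof}

Each $f\in\ii(\Q)$ determines a set of arrows
$\wh f=\{[p,f]\mid p\in U_{ff^\ast}\}$. Let $\s_\Q=\{\wh f\mid f\in\ii(\Q)\}$.

\begin{lemma}\label{lem:hat}
For $f,g\in\ii(\Q)$ and $h\in\Q_e$,
\[
\wh{fg}=\wh f\,\wh g,\qquad\wh{f^\ast}=(\wh f\,)^\ast,\qquad\wh h=u[U_h].
\]
Moreover, $\s_\Q$ is a set of bisection images satisfying SB1, SB2, SB4 and SB5.
\end{lemma}
\begin{proof}
The first identity follows from Lemma~\ref{lem:act}.2 and the formula for
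products. The formula for inverses gives $(\wh f\,)^\ast\subseteq\wh{f^\ast}$,
and the same inclusion for $f^\ast$ gives equality. The third identity holds
because $h\sim_p e$ for $p\in U_h$. These identities yield SB1 and SB2, and SB5
is clear.

The map $d$ is a bijection from $\wh f$ onto $U_{ff^\ast}$. The map
$p\mapsto f[p]$ is continuous on this set, since by \eqref{eq:act} the preimage
of $U_k$ is $U_{fkf^\ast}$. By the second identity, the corresponding map for
$f^\ast$, defined on $U_{f^\ast f}$, is its inverse. So $\wh f$ is a bisection
image.

For SB4, let $[p,f]=[p,g]$, and let $h$ be a witness for $gf^\ast\in H_p$. The
locally closed set $U_h\setminus U_p=\{q\mid h\nleq q,\ p\leq q\}$ contains $p$.
For each $q$ in it, $h$ is also a witness for $gf^\ast\in H_q$, so
$[q,f]=[q,g]$.
\end{proof}

\section{Spatial SGF-quantales and the canonical map}

\begin{definition}
For an arrow $x=[p,f]$ of $\g(\Q)$, let
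\[
I_x=\bigvee\{g\in\ii(\Q)\mid x\notin\wh g\,\}
=\bigvee\{g\in\ii(\Q)\mid gg^\ast\leq p\text{ or }g\not\sim_p f\}.
\]
The SGF-quantale $\Q$ is \emph{spatial} if:
\begin{itemize}
\item[SPQ1.] $f\nleq I_{[p,f]}$ for all $(p,f)\in\D$;
\item[SPQ2.] $a=\bigwedge\{I_x\mid a\leq I_x\}$ for all $a\in\Q$.
\end{itemize}
The \emph{canonical map} sends $a\in\Q$ to the set of arrows
$\alpha(a)=\{x\mid a\nleq I_x\}$.
\end{definition}

\begin{lemma}\label{lem:alpha}
The map $\alpha$ sends joins to unions. SPQ1 holds iff $\alpha(f)=\wh f$ for all
$f\in\ii(\Q)$. SPQ2 holds iff $\alpha(b)\subseteq\alpha(a)$ implies $b\leq a$
for all $a,b\in\Q$.
\end{lemma}
\begin{proof}
A join lies below $I_x$ iff all its terms do. The inclusion
$\alpha(f)\subseteq\wh f$ holds by the definition of $I_x$, and SPQ1 is the
reverse inclusion. Lastly, $\alpha(b)\subseteq\alpha(a)$ means that
$b\leq\bigwedge\{I_x\mid a\leq I_x\}$.
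\end{proof}

\section{Spatial SGF-quantales are groupoid quantales}

\subsection{The two reconstructions}

\begin{prop}\label{prop:Q}
If $\Q$ is a spatial SGF-quantale, then $\s_\Q=\alpha[\ii(\Q)]$ is a selection
base for $\g(\Q)$, and $\alpha:\Q\to\Q(\g(\Q),\s_\Q)$ is an isomorphism of
unital involutive quantales.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:alpha}, $\alpha$ is a join-preserving order embedding that
extends $f\mapsto\wh f$. By SGF1, its image consists of the unions of members of
$\s_\Q$. Lemma~\ref{lem:hat} gives $\alpha(e)=E$, and also
$\alpha(ab)=\alpha(a)\alpha(b)$ and $\alpha(a^\ast)=\alpha(a)^\ast$ when $a,b$
are partial units. Taking joins extends these identities to all $a,b$.

It remains to check SB3. If the sets $\wh{f_i}$ satisfy its hypothesis, then
$f_if_j^\ast\leq e$ and $f_i^\ast f_j\leq e$, because $\alpha$ reflects the
order. So $f=\bigvee_if_i$ is a partial unit, and
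$\bigcup_i\wh{f_i}=\alpha(f)\in\s_\Q$.
\end{proof}

\begin{prop}\label{prop:G}
Let $\s$ be a selection base for $\g$, and let $\Q=\Q(\g,\s)$. There is an
isomorphism $\g(\Q)\to\g$ that carries $\wh F$ onto $F$ for every $F\in\s$.
Moreover, $\Q$ is spatial.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:units} and sobriety,
$p\mapsto P=u[G_0\setminus\overline{\{p\}}]$ is a homeomorphism $G_0\to\p_e$.
For $U$ open, $u[U]\not\subseteq P$ iff $p\in U$. So by \eqref{eq:bis},
$(P,F)\in\D$ iff $p\in d[F]$. We claim that, for $F\in\s$,
\begin{equation}\label{eq:meaning}
F\in H_P\iff u(p)\in F.
\end{equation}
If $u[U]$ is a witness for $F\in H_P$, then
$u(p)\in u[U]\setminus P\subseteq F$. Conversely, let $u(p)\in F$. By SB4 for
$F$ and $E$, there are an open $U$ and a closed $C$ with $p\in U\cap C$ and
$u[U\cap C]\subseteq F$. Since $\overline{\{p\}}\subseteq C$, we get
$u[U]\subseteq P\cup F$, so $u[U]$ is a witness.

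By \eqref{eq:meaning} and Lemma~\ref{lem:key}.3, $F\sim_PF'$ iff
$u(p)\in F'F^\ast$ iff $F(p)=F'(p)$. Hence $[P,F]\mapsto F(p)$ is well defined
and injective. It carries $\wh F$ onto $F$, so it is surjective by SB5. It
clearly respects $d$ and $u$. Let $q=r(F(p))$. By \eqref{eq:act}, for $U$ open,
\[
u[U]\not\subseteq F[P]\iff u(p)\in F\,u[U]\,F^\ast\iff q\in U.
\]
So $F[P]$ is the prime corresponding to $q$, and $r$ is respected. Products are
respected because $(FF')(p)=F(p)F'(q)$. This gives the isomorphism.

Identify the two groupoids along it. Then $I_x=\bigcup\{F\in\s\mid x\notin F\}$.
Every $A\in\Q$ is a union of members of $\s$, so $A\subseteq I_x$ iff
$x\notin A$. Thus $\alpha(A)=A$, and $\Q$ is spatial by Lemma~\ref{lem:alpha}.
\end{proof}

\subsection{The bijection}

An isomorphism of pairs $(\g,\s)\to(\g',\s')$ is an isomorphism of groupoids
that carries $\s$ onto $\s'$.

\begin{theorem}[Palmigiano and Re \cite{PaRe}]\label{thm:main}
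\leavevmode
\begin{enumerate}
\item If $\Q$ is a spatial SGF-quantale, then $\g(\Q)$ is an SP-groupoid with
selection base $\alpha[\ii(\Q)]$, and
\[
\Q(\g(\Q),\alpha[\ii(\Q)])\cong\Q.
\]
\item If $\g$ is an SP-groupoid with selection base $\s$, then $\Q(\g,\s)$ is a
spatial SGF-quantale whose set of partial units is $\s$, and
\[
\bigl(\g(\Q(\g,\s)),\alpha[\s]\bigr)\cong(\g,\s).
\]
\end{enumerate}
Hence the two constructions are mutually inverse bijections on isomorphism
classes.
\end{theorem}
\begin{proof}
Item 1 is Proposition~\ref{prop:Q}. Item 2 combines
Propositions~\ref{prop:units}, \ref{prop:sound} and~\ref{prop:G}. Both
constructions evidently preserve isomorphism.
\end{proof}

\section{Comparison with earlier constructions}

\subsection{The original proof}

We refer to \cite{PaRe} by the numbering of its arXiv version. The construction
of $\g(\Q)$ there takes Lemmas 2.3, 4.3, 4.4 and 4.10, the seven items of
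Lemma 4.7, and Propositions 4.6, 4.8 and 4.11. Here it takes
Lemmas~\ref{lem:act} and~\ref{lem:key} and Proposition~\ref{prop:groupoid}, and
it still applies to every SGF-quantale. Transitivity, invariance of the range
and compatibility with products, each proved there by its own application of
SGF3, all come from the rule \eqref{eq:rule}. Compatibility with inverses needs
no check.

The proof that the frame $\Q_e$ is spatial (Lemma 5.4 and Proposition 5.5 there)
is no longer needed, since the primes of any frame form a sober space; the
statement follows afterwards from Proposition~\ref{prop:Q}. The elementwise
computations with $\alpha$ (Theorem 6.2 there) reduce to the identities of
Lemma~\ref{lem:hat}. The spatiality of $\Q(\g,\s)$ (Proposition 5.3 there) is
read off from the reconstruction of $\g$.

Since we applied SGF3 only once, it is easy to see that spatiality can take its
place. Without SGF3 we do not know in advance that $\sim$ is transitive, so in
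the next statement SPQ1 and SPQ2 are read with the elements
$I_{(p,f)}=\bigvee\{g\in\ii(\Q)\mid g\not\sim_p f\}$, indexed by the pairs
$(p,f)\in\D$.

\begin{prop}
SGF1, SGF2, SPQ1 and SPQ2 imply SGF3.
\end{prop}
\begin{proof}
We show that $H_p$ is closed under products. Let $h,k$ be witnesses for
$f,g\in H_p$. By SPQ1, $hk\nleq I_{(p,hk)}$. So by \eqref{eq:prod}, one of the
partial units $l\in\{p,pg,fg\}$ satisfies $l\sim_p hk$. The first two have
$ll^\ast\leq p$, so $l=fg$. Thus $h'l\leq pl\vee hk$ for some $h'\leq ll^\ast$
with $h'\nleq p$. Multiplying on the right by $l^\ast$ gives
$h'\leq p\vee l^\ast$, and applying $\ast$ gives $fg\in H_p$.

The rest of the proof of Proposition~\ref{prop:Q} is unchanged. So $\Q$ is
isomorphic to a groupoid quantale, and SGF3 holds by
Proposition~\ref{prop:sound}.
\end{proof}

\subsection{The \'etale setting}

Suppose that the SGF-quantale $\Q$ is a frame. If $h$ is a witness for
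$f\in H_p$, then $h=(h\wedge p)\vee(h\wedge f)$, so $h\wedge f\nleq p$. Hence
$H_p$ is the filter of $\ii(\Q)$ generated by $\{k\in\Q_e\mid k\nleq p\}$, and
its cosets are the germs at $p$, described as filters as in \cite{LMS,LaLe}.

\section{Examples}

\begin{exa}
In general $H_p$ is not a filter. Following \cite[Section 8.2]{PaRe}, let
$G_0=\{p_0,p_1,p_2\}$, with the subsets of $\{p_1,p_2\}$ as its proper open
sets. Let $\Phi$ be the graph of the transposition of $p_1$ and $p_2$, let $\g$
be the equivalence relation $E\cup\Phi$, and let $\s$ consist of the
restrictions of $E$ and $\Phi$ to open sets. By \eqref{eq:meaning},
$H_{P_0}=\{E,\Phi\}$. This is a group of order two, and its two elements have no
common lower bound in $\s$ except $\varnothing$.
\end{exa}

\begin{exa}
The canonical map need not be unital without SPQ1. Let $\Q$ be the five element
lattice whose three atoms are the elements of a group of order three. Extend the
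group operations by $a0=0a=0$, by $a1=1a=1$ for $a\neq0$, and by $0^\ast=0$,
$1^\ast=1$. This is an SGF-quantale with $\Q_e=\{0,e\}$ and $H_0=\{e\}$, so
$\g(\Q)$ is the group. Each $I_x$ is the join of two atoms, hence equals $1$,
and $\alpha$ is constantly empty. Thus SPQ1, which is used in the proof of
\cite[Theorem 6.2]{PaRe}, has to be understood as a hypothesis of item 5 of that
theorem. This does not affect the correspondence.
\end{exa}

\end{document}
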